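# Adjunction from lax identities: automatic rigidity for finitary 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko, Mazorchuk and Zhang proved lifting and reconstruction theorems for finitary 2-semicategories with lax units, oplax units and adjoints. Stroiński showed that adjoints produce a unit. We prove that, conversely, units produce adjoints. With one two-sided cell, split lax units alone give adjoints in the abelianization, and hence both theorems. For any number of cells we obtain necessary and sufficient conditions. Assuming neither units nor adjoints, we prove that the endomorphisms of a simple finitary 2-representation form a finite tensor category. We also show that a weakly rigid finite semisimple monoidal category with simple unit is a fusion category, with no braiding assumed.

## 1. Introduction

### 1.1. Setting

Everything is linear over an algebraically closed field $\Bbbk$. A category $M$ is *finitary* if it is equivalent to the category of finitely generated projective modules over a finite-dimensional algebra. We write $\overline M$ for the corresponding category of finite-dimensional modules. Functors on $M$ are extended right exactly to $\overline M$.

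Throughout, $S$ is a nonzero finitary *semigroup category*: it has a coherently associative product, written by juxtaposition, but no unit is assumed. We put $A=\overline S$ and fix $a$ with $S=\operatorname{add}(a)$. An *$S$-module* is a finitary category with an associative left action of $S$. A finitary 2-semicategory $\mathscr C$ and its 2-representations are covered by taking $S=\bigoplus_{i,j}\mathscr C(i,j)$ and $M=\bigoplus_i\mathbf M(i)$.

Following [KMZ], a *lax unit* is an object $I$ with natural maps $l_x:Ix\to x$ and $r_x:xI\to x$ such that
$$l_{xy}=l_xy,\qquad r_{xy}=xr_y,\qquad r_xy=xl_y.$$
It is *split* if all $l_x,r_x$ are split epimorphisms. In that case $A$ has a unit $\mathbf 1$ (Lemma 1). A *(split) oplax unit* is a (split) lax unit of $S^{\mathrm{op}}$, where arrows are reversed. Adjoints $x^L\dashv x\dashv x^R$ in $A$ have counits $x^Lx\to\mathbf 1$ and $xx^R\to\mathbf 1$.

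Suppose $S$ has a split lax unit. Indecomposables $x,y$ lie in the same (two-sided) *cell* if $y\in\operatorname{add}(axa)$ and $x\in\operatorname{add}(aya)$. For the cell $\mathcal J$ of $x$, put $\langle\mathcal J\rangle=\operatorname{add}(axa)$.

An $S$-module $M$ is *nondegenerate* if $M=\operatorname{add}(SM)$ and $a$ acts by a faithful functor. It is *simple* if the action is nonzero and there is no nonzero proper $S$-stable ideal of morphisms. An object $X$ is a *generator* if $M=\operatorname{add}(SX)$.

### 1.2. Previous results

The *fiax* categories of [KMZ] have split lax and oplax units, and every object has both adjoints in $S$. The two theorems of [KMZ] about them are as follows.

* Bilax 2-representations with $M=\operatorname{add}(SM)$ lift to unital ones (Theorem 3.16).
* A finitary bilax 2-representation with a generator is the category of injective comodules over the internal endomorphism coalgebra of that generator (Theorem 3.29).

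Stroiński [St, Theorems 1 and 2] constructs the unit and the lifts without finiteness assumptions, assuming that all objects have both adjoints. For finitary $S$ with such adjoints, he proves that $A$ is a finite tensor category if and only if $S$ is simple as a left and as a right module [St, Theorem 3]. Stroiński and Zorman [SZ] treat reconstruction in non-rigid settings using lax module monads. Décoppet and Stroiński [DS] study finite pre-tensor categories, where duals of projective objects are part of the definition.

Categorical versions of Schur's lemma are known in the presence of adjoints; see [EO, MM, MMMTZ].

Etingof and Penneys [EP] proved that non-negligible objects of moderate growth in *braided* categories are rigid. In particular, weak rigidity implies rigidity for finite semisimple braided categories, answering a question in [BK, Remark 5.3.7]. See [Mc] for further braided results. Infinite semisimple categories can be weakly rigid without being rigid [AHT, Proposition 2F.6].

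### 1.3. New results

**Theorem A.** Let $S$ have a split lax unit.

1. If $S$ has one cell, then every object of $S$ has a left and a right adjoint in $A$.
2. In general, the following are equivalent for a cell $\mathcal J$.
   * (a) Every $x\in\mathcal J$ has a left and a right adjoint belonging to $S$.
   * (b) There are $u,u'\in\langle\mathcal J\rangle$ and maps $p:u\to\mathbf 1$, $p':\mathbf 1\to u'$ such that, for all $x\in\mathcal J$, the maps $px,xp$ are split epic and $p'x,xp'$ are split monic.

Condition (b) says that $\langle\mathcal J\rangle$ contains a lax and an oplax unit that split on $\mathcal J$. Thus a finitary 2-category is weakly fiat exactly when each of its cells has such units.

We state reconstruction for algebras; passing to $S^{\mathrm{op}}$ gives the coalgebra form used in [KMZ]. Write $[X,-]:\overline M\to A$ for the right adjoint of $Y\mapsto YX$.

**Theorem B.** Let $S$ have a split lax unit.

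1. For an $S$-module $M$, the induced action of $A$ on $\overline M$ is unital if and only if $M$ is nondegenerate.
2. The following are equivalent.
   * (a) Every object of $S$ has a left adjoint in $A$.
   * (b) For every nondegenerate $M$ and every generator $X$, the canonical lax module functor $[X,-]:\overline M\to\operatorname{mod}_A[X,X]$ is an equivalence of $A$-module categories.

   **Both conditions hold whenever $S$ has one cell.**
3. For every algebra $B$ in $A$, the projective objects of $\operatorname{mod}_AB$ form a nondegenerate finitary $S$-module.

Every fiax category satisfies (2a), so Theorem B contains [KMZ, Theorem 3.29]. The motivating examples of [KMZ] have one cell. In that case the oplax units, the duality and the adjunction axioms can all be removed from the hypotheses. The implication (2a)⇒(2b) is the usual monadicity argument; the substantial new input is Theorem A.

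**Theorem C.** Let $S$ be any finitary semigroup category and $M$ a simple $S$-module. Then the category $\operatorname{End}_S(M)$ of module endofunctors is a finite tensor category.

**Theorem D.** Let $\mathcal C$ be a finite abelian monoidal category with biexact product and simple unit. Then $\mathcal C$ is rigid if and only if, for every simple $L$, the unit is a composition factor of $YLY'$ for some $Y,Y'$.

**Corollary E.**

1. If $S$ has a split lax unit and is simple as a left $S$-module, then $A$ is a finite tensor category.
2. In a finitary monoidal category with indecomposable unit, an indecomposable $x$ has both duals whenever $\mathbf 1$ is a summand of some $yxz$.
3. A weakly rigid finite semisimple monoidal category with simple unit is a fusion category. More generally, a finite abelian r-category with biexact product and simple unit is a finite tensor category.

Part (1) replaces the rigidity hypothesis of [St, Theorem 3] by a split lax unit and needs simplicity on one side only. Parts (2) and (3) remove the braiding from the results of [EP] in the finite case. To my knowledge, Theorems A, C and D and these consequences are new.

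The Perron–Frobenius estimates below are inspired by [EO, KMMZ]. The use of minimal presentations together with stable ideals comes from work of Mazorchuk and Miemietz and from [KMMZ, CSZ]. Those works assume adjoints.

## 2. Preliminaries

A *lax module functor* is a functor $Q$ with natural, associative maps $\sigma_{b,m}:bQ(m)\to Q(bm)$. It is *strong* if these are invertible. We use three standard facts about monoidal categories.

**(F1)** The following are equivalent:

* $y$ has a left adjoint;
* $y(-)$ has a left adjoint $D$, and the canonical maps $D(XY)\to D(X)Y$ are invertible;
* $(-)y$ has a right adjoint $H_y$, and the canonical maps $XH_y(Y)\to H_y(XY)$ are invertible.

This holds because strong endofunctors of a regular module are multiplications by objects.

**(F2)** If $Q$ is a lax module functor with $\sigma_{\mathbf 1,m}=\mathrm{id}$, and $b$ has a left adjoint, then $\sigma_{b,m}$ is invertible (cf. [DSS]). The inverse is
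$$Q(bm)\to bb^LQ(bm)\to bQ(b^Lbm)\to bQ(m).$$

**(F3)** In a finite abelian monoidal category with biexact product, if a projective generator has a left adjoint, then every object has one. Indeed, $XH_y(Y)\to H_y(XY)$ is natural in $y$, and both sides turn cokernels in $y$ into kernels.

The construction in the next lemma is that of [KMZ, Lemma 3.8].

**Lemma 1.** Let $I$ be a split lax unit, and let $e:I\to\mathbf 1$ be the cokernel of $l_I-r_I$ in $A$.

1. The object $\mathbf 1$ is a unit of $A$, with $l_x=ex$ and $r_x=xe$. The functors $I(-)$ and $(-)I$ are faithful on $A$.
2. The unitors of any oplax unit $I'$ are $e'x$ and $xe'$ for a map $e':\mathbf 1\to I'$.

*Proof.* Naturality gives $l_x\circ l_{Ix}=l_x\circ Il_x$, so $l_x$ kills $(l_I-r_I)x$. If $s$ is a section of $l_x$, then
$$\mathrm{id}-s\circ l_x=(Il_x-l_{Ix})\circ Is=\big((r_I-l_I)x\big)\circ Is.$$
Hence $l_x$ induces an isomorphism $\mathbf 1x\cong x$. Similarly $r_x$ induces $x\mathbf 1\cong x$. The triangle axiom follows from $r_xy=xl_y$, and everything extends to $A$ by right exactness. The maps $eY$ and $Ye$ are natural epimorphisms, which gives faithfulness.

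For (2), extend the oplax unitors $l',r'$ to $A$. Their axioms give $l'_Y=l'_{\mathbf 1}Y$, $r'_Y=Yr'_{\mathbf 1}$ and $l'_{\mathbf 1}=r'_{\mathbf 1}$. ∎

In particular, composing with $e$ and $e'$ turns the adjunction morphisms of a fiax category into ordinary ones in $A$.

## 3. Perron–Frobenius estimates

Let $Z$ be a strictly positive matrix acting on a real vector space with basis $(x_i)$. By the Perron–Frobenius theorem there are $\lambda>0$, a vector $v=\sum v_ix_i$ and a functional $d$ such that
$$v_i>0,\qquad d(x_i)>0,\qquad Zv=\lambda v,\qquad dZ=\lambda d.$$
Both eigenspaces are one-dimensional. We use three consequences.

**(P1)** If $N$ commutes with $Z$, then $Nv=\kappa v$ and $dN=\kappa d$, where $\kappa=d(Nv)/d(v)$.

**(P2)** For such $N$, if a functional $\varphi$ satisfies $\varphi(Nx_i)\ge\kappa\varphi(x_i)$ for all $i$, then equality holds for all $i$. The same is true for $\le$. Indeed, $\varphi N-\kappa\varphi$ vanishes at $v$.

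**(P3)** If the space is an associative algebra and $Z=a(-)a$ with $d(a)>0$, then (P1) applies to left and right multiplication by $a$. Both have the same constant $\nu=d(a^2)/d(a)$.

**Lemma 2.** Let $\Theta$ be an endofunctor of a nonzero finitary category $M$ satisfying

(∗) for every nonzero morphism $f$ of $M$, the morphism $\Theta f$ generates the ideal of all morphisms.

Then $\Theta$ has a strictly positive matrix on the split Grothendieck group. Let $\lambda,v,d$ be as above. For $Y\in\overline M$ with projective cover $P_0$, put
$$\mu(Y)=d(P_0),\qquad \delta(Y)=\lambda\mu(Y)-\mu(\Theta Y).$$
Then $\delta(Y)\ge0$, with equality if and only if $Y$ is projective.

*Proof.* Applying (∗) to identity morphisms gives positivity. Let $f:P_1\to P_0$ be a minimal presentation of $Y$. Then $\Theta f$ presents $\Theta Y$, so $\mu(\Theta Y)\le d(\Theta P_0)=\lambda\mu(Y)$. Equality holds exactly when $\Theta f$ lies in the radical of $M$. By (∗), this means $f=0$. ∎

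The functions $\mu$ and $\delta$ are additive on direct sums, and $\mu$ does not increase on passing to a quotient.

## 4. Proof of Theorem A(1)

Call $S$ *flat* if $x(-)$ and $(-)x$ are exact on $A$ for all $x\in S$. A *tensor ideal* is an ideal of morphisms stable under multiplication on both sides. In this section $S$ has a split lax unit.

**Proposition 3.** If $S$ has no nonzero proper tensor ideal, then $S$ is flat.

*Proof.* Put $\Theta=a(-)a$. If $f\ne0$, then $afa\neq0$ by Lemma 1. The ideal generated by $afa$ is a tensor ideal, because $S=\operatorname{add}(a)$. So (∗) holds.

We first show that $xYy$ is projective for all $x,y\in S$ and $Y\in A$. By telescoping,
$$\sum_{n\ge0}\lambda^{-n-1}\delta(\Theta^nY)\le\mu(Y).\tag{1}$$
Let $x_i$ be the indecomposables of $S$, and choose $t>0$ with $[a]\ge tv$ coordinatewise. Then $[a^{2k+1}]=\Theta^k[a]\ge t\lambda^kv$. Since $\Theta^{2k+1}Y=a^{2k+1}Ya^{2k+1}$, the term of (1) with $n=2k+1$ is at least
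$$t^2\lambda^{-2}v_iv_j\,\delta(x_iYx_j).$$
This bound is independent of $k$. Hence $\delta(x_iYx_j)=0$, and $x_iYx_j$ is projective.

Now let $f:Y'\to Y$ be monic. The source, target and cokernel of $IfI$ are projective. So $IfI$ is the direct sum of an isomorphism and a zero map, and its kernel $K$ is preserved by every additive functor. The map $\epsilon=eY'e:IY'I\to Y'$ kills $K$, because $f\circ\epsilon=(eYe)\circ(IfI)$.

Choose sections $s$ of $r_x$ and $s'$ of $l_y$. The map $sY's'$ sends $\ker(xfy)$ into $\ker(xIfIy)=xKy$. Its retraction $x\epsilon y$ kills $xKy$. Therefore $xfy$ is monic.

If $j$ is the kernel of $xf$, then $(xfI)\circ(jI)=0$. Thus $jI=0$, and $j=0$ by faithfulness. So $xf$ is monic, and by symmetry so is $fx$. ∎

**Proposition 4.** If $S$ is flat and has one cell, then every $y\in S$ has both adjoints in $A$.

*Proof.* The matrix of $a(-)a$ is strictly positive. Take $v,d,\nu$ as in (P3), and define
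$$\ell(Y)=\sum_iv_i\operatorname{length}(x_iY)\qquad(Y\in A).$$
By flatness, $\ell$ is additive on short exact sequences. By Lemma 1 it is positive on nonzero objects. Since $va=\nu v$, we have $\ell(aY)=\nu\ell(Y)$.

The exact functor $y(-)$ has a left adjoint $D$, which preserves projectives. Let $\eta_x:x\to yD(x)$ be the unit. Fix $x\in S$. For $b,z\in S$ and $g:by\to z$, put
$$\gamma^x_g=(gD(x))\circ(b\eta_x):bx\to zD(x).$$

*Claim: for each $z$, the maps $\gamma_g^x$ are jointly epic.*

Let $Q(z)\subseteq zD(x)$ be the sum of their images. This is a subfunctor of $z\mapsto zD(x)$. Since $c\gamma_g^x=\gamma^x_{cg}$, flatness gives inclusions $cQ(z)\subseteq Q(cz)$ for $c\in S$. Hence $\ell(Q(az))\ge\nu\ell(Q(z))$, and (P2) forces equality. Thus $cQ(z)=Q(cz)$ for $c=a$, and so for all $c\in S$.

It follows that $C(z)=zD(x)/Q(z)$ is a strong module functor $S\to A$, and the projection $\pi_z:zD(x)\to C(z)$ is a module transformation. Extend both right exactly to $A$ and put $q=\pi_{\mathbf 1}$. Then $C(z)\cong zC(\mathbf 1)$ identifies $\pi_z$ with $zq$, so $Q(z)=\ker(zq)$.

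Take $b=I$, $z=Iy$ and $g=\mathrm{id}$. We get $I(yq\circ\eta_x)=0$. Faithfulness gives $yq\circ\eta_x=0$, and adjunction gives $q=0$. This proves the claim.

The canonical map $\theta_{x,c}:D(xc)\to D(x)c$ is defined by $y\theta_{x,c}\circ\eta_{xc}=\eta_xc$. Consequently
$$z\theta_{x,c}\circ\gamma_g^{xc}=\gamma_g^x\,c.\tag{2}$$
By the claim and right exactness, $z\theta_{x,c}$ is epic. Taking $z=I$ shows that $\theta_{x,c}$ is epic.

For $x,c\in S$ this is an epimorphism between projectives. So $d(D(xa))\ge\nu\,d(D(x))$, and (P2) again forces equality. Hence $\theta_{x,a}$ is invertible. By additivity and right exactness, $\theta$ is invertible on all of $A$. By (F1), $y$ has a left adjoint. Reversing the product gives a right adjoint. ∎

The next proposition completes the proof of Theorem A(1). Its last step is the classical local criterion for flatness.

**Proposition 5.** If $S$ has one cell, then $S$ is flat.

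*Proof.* Choose a maximal proper tensor ideal $\mathcal N$. It contains no identity of an indecomposable, since there is only one cell. So it lies in the radical. Propositions 3 and 4 apply to $S'=S/\mathcal N$; put $A'=\overline{S'}$.

Identify $A$ with the left modules over $\Lambda=\operatorname{End}(a)^{\mathrm{op}}$. Then $\mathcal N$ corresponds to a nilpotent ideal $J$ of $\Lambda$. The reduction $A\to A'$, $Y\mapsto Y/JY$, is the right exact extension of $S\to S'$. It therefore preserves products and units.

For $z\in S$, the submodule $J^nz$ is the sum of the images of the morphisms in $\mathcal N^n$ with target $z$. So for $b\in S$, the map $b(J^nz)\to bz$ lands in $J^n(bz)$. Reducing the resulting maps $b(J^nz)\to J^n(bz)$ modulo $J$ makes
$$Q_n:S'\to A',\qquad Q_n(z)=J^nz/J^{n+1}z,$$
a lax module functor. Naturality of $l$ gives $Q_n(l_z)\circ\sigma_{I,z}=l_{Q_n(z)}$. Since $e$ is epic, the right exact extension of $Q_n$ satisfies $\sigma_{\mathbf 1,z}=\mathrm{id}$. By (F2), $\sigma_{b,z}$ is invertible for all $b\in S'$.

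Fix $b\in S$ and write $b(-)=W\otimes_\Lambda-$ for the bimodule $W=ba$. We know that $WJ\subseteq JW$. Invertibility of $\sigma_{b,a}$ says that multiplication gives bijections
$$(W/JW)\otimes_{\Lambda/J}J^n/J^{n+1}\longrightarrow J^nW/J^{n+1}W.\tag{3}$$
For $n=1$ this gives $JW=WJ+J^2W$. Nakayama's lemma yields $JW=WJ$, and hence $J^nW=WJ^n$.

Since $S'$ is flat, $W/WJ$ is a projective right $\Lambda/J$-module. A projective cover $P\to W$ of right $\Lambda$-modules is therefore bijective modulo $J$. By (3), it induces bijections $PJ^n/PJ^{n+1}\to WJ^n/WJ^{n+1}$ for all $n$. Thus $P\cong W$, and $b(-)$ is exact. By symmetry, so is $(-)b$. ∎

## 5. Proof of Theorem A(2)

**(a)⇒(b).** Take
$$u=\bigoplus_{x\in\mathcal J}(xx^R\oplus x^Lx),\qquad u'=\bigoplus_{x\in\mathcal J}(x^Rx\oplus xx^L),$$
with $p$ given by the counits and $p'$ by the units. The triangle identities provide the splittings.

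**(b)⇒(a).** The indecomposables of $\langle\mathcal J\rangle$ outside $\mathcal J$ span a subcategory closed under multiplication by $S$. Let $S'$ be the quotient of $\langle\mathcal J\rangle$ by the morphisms factoring through that subcategory. The functor $\operatorname{add}\mathcal J\to S'$ is full and essentially surjective. Its kernel lies in the radical, so it reflects isomorphisms.

The objects $u$ and $u'$ become split lax and oplax units of $S'$. Moreover $S'$ has one cell: if $x,y\in\mathcal J$ and $y$ is a summand of $bxc$, then $y$ is a summand of $(ub)x(cu)$.

Fix $x\in\mathcal J$. By part (1), it has both adjoints in $A'=\overline{S'}$. We show that $x^R\in S'$.

Apply part (1) to $(S')^{\mathrm{op}}$. On its abelianization, $x(-)$ is exact, so its left adjoint preserves projectives. Equivalently, $x(-):S'\to S'$ has a right adjoint. For $z\in S'$, the functor
$$\operatorname{Hom}(-,x^Rz)\cong\operatorname{Hom}(x(-),z)$$
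on $S'$ is thus representable, which means that $x^Rz\in S'$. Also, $(-)x^R$ preserves projectives, being left adjoint to the exact functor $(-)x$. Hence $(x^Rx)x^R$ lies in $S'$, and so does its retract $x^R$.

Choose $w\in\operatorname{add}\mathcal J$ representing $x^R$. Let $u\xrightarrow{e}\mathbf 1_{A'}\xrightarrow{e'}u'$ be the maps from Lemma 1. Since $xw$ is projective and $e$ is epic, the counit has the form $e\circ\beta$ with $\beta:xw\to u$. The unit $\eta$ has the form $\alpha\circ e'$ with $\alpha:u'\to wx$. Indeed, we can take $\alpha=\tau\circ(u'\eta)$, where $\tau$ is a retraction of $e'wx$.

Lift $\alpha$ and $\beta$ to $S$, and define in $A$
$$\tilde\eta=\alpha\circ p',\qquad\tilde\varepsilon=p\circ\beta.$$
The zigzag composites $\phi=\tilde\varepsilon x\circ x\tilde\eta$ and $\psi=w\tilde\varepsilon\circ\tilde\eta w$ become identities in $S'$. So they are invertible.

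The morphisms $\tilde\eta,\tilde\varepsilon$ induce maps
$$\operatorname{Hom}(xX,Y)\rightleftarrows\operatorname{Hom}(X,wY)\qquad(X,Y\in A).$$
Their two composites are $-\circ\phi X$ and $\psi Y\circ-$, so both maps are bijective. Hence $\tilde\varepsilon$ is the counit of an adjunction $x\dashv w$. Reversing the product gives left adjoints. ∎

When $S$ has one cell, $\alpha$ and $\beta$ are exactly adjunction morphisms in the sense of [KMZ, §2.6] for the given units $u,u'$.

## 6. Proof of Theorem B

**(1)** If the action is unital, then $em:Im\to m$ is a natural epimorphism. It splits for $m\in M$, so $M$ is nondegenerate.

Conversely, let $M$ be nondegenerate. For each $m\in M$ there is a unique $\upsilon_m:Im\to m$ with
$$x\upsilon_m=r_xm\quad\text{for all }x\in S.\tag{4}$$
For $m=yn$, take $\upsilon_m=l_yn$. Existence passes to retracts. Uniqueness and naturality in $m$ follow from faithfulness of $a(-)$.

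Now
$$\upsilon_m\circ l_Im=\upsilon_m\circ\upsilon_{Im}=\upsilon_m\circ I\upsilon_m=\upsilon_m\circ r_Im.$$
So $\upsilon$ induces a natural map $\mathbf 1m\to m$. This is invertible for $m=yn$ by Lemma 1, hence on $M$, and hence on $\overline M$. Equation (4) gives the triangle axiom.

A bilax 2-representation in the sense of [KMZ] with $M=\operatorname{add}(SM)$ is nondegenerate. Its natural map $Im\to m$ equals $l_yn$ at $m=yn$, so it is always epic.

**(2)** Assume (a). The functor $[X,-]$ is exact and faithful, because $\operatorname{Hom}(a,[X,m])=\operatorname{Hom}(aX,m)$ and $aX$ is a projective generator of $\overline M$. By (F2), the maps $Y[X,m]\to[X,Ym]$ are invertible for $Y\in S$. By right exactness they are invertible for all $Y\in A$. The monad of the adjunction is therefore $(-)[X,X]$, and Beck's monadicity theorem gives (b).

Conversely, apply (b) to $M=S$ and $X=a$. The right adjoint of $(-)a$ is then strong, and the same follows for summands of $a$. Now (F1) gives (a). The final assertion of (2) is Theorem A(1).

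**(3)** The category $\operatorname{mod}_AB$ is abelian and Hom-finite, with objects of finite length. It has the projective generator $aB$, since $\operatorname{Hom}_B(aB,-)=\operatorname{Hom}_A(a,-)$. Its projectives form the finitary $S$-module $\operatorname{add}(aB)$, which is nondegenerate by (1). ∎

The dual of (3) shows that every coalgebra over a fiax category is finitary. This answers the first part of [KMZ, Question 3.40].

## 7. Proof of Theorem C

No unit is assumed here. Put $T=\operatorname{End}_S(M)$.

The morphisms killed by $a(-)$ form a proper stable ideal, so $a(-)$ is faithful on $M$. For $f\ne0$, the ideal generated by $af$ is nonzero and stable. Thus $\Theta=a(-)$ satisfies (∗), and we use the notation of Lemma 2.

**Step 1: a lax module functor $Q:M\to\overline M$ with epic structure maps belongs to $T$.** We have
$$\mu(Q(am))\le\mu(aQ(m))\le\lambda\mu(Q(m)).$$
By (P2), both inequalities are equalities. Lemma 2 shows that every $Q(m)$ is projective. Then $\sigma_{a,m}$ is an epimorphism between projectives with the same value of $d$, so it is invertible.

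**Step 2: $T$ is abelian, with biexact product and simple unit.** Lax module functors $M\to\overline M$ form an abelian category with pointwise kernels and cokernels. Consider an exact sequence $0\to X'\to X\to X''\to0$ in it, with $X\in T$. By Step 1, $X''\in T$. The sequence therefore splits at each object, and the five lemma gives $X'\in T$.

So $T$ is abelian and its short exact sequences split pointwise. Hence composition is biexact. Evaluating at an additive generator $m_0$ of $M$ shows that $T$ is Hom-finite and that its objects have finite length.

A nonzero $X\in T$ is faithful, since the morphisms it kills form a proper stable ideal. If also $X\subseteq\mathrm{Id}$, then $X(m)$ is a nonzero summand of $m$ for each indecomposable $m$. Thus $X=\mathrm{Id}$.

**Step 3: $T$ is finite.** Fix $x,y\in M$ and consider pairs $(X,\xi)$ with $X\in T$ and $\xi:x\to X(y)$. For $g:by\to z$, put
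$$\gamma_g=X(g)\circ\sigma_{b,y}\circ b\xi:bx\to X(z).$$
Let $X_\xi(z)$ be the sum of the images of these maps. We have $X(h)\circ\gamma_g=\gamma_{h\circ g}$ and $\sigma_{c,z}\circ c\gamma_g=\gamma_{cg}$. So $X_\xi$ is a lax subfunctor, and it lies in $T$ by Step 2.

Let $q:X\to X/X_\xi$ be the projection. Taking $g=\mathrm{id}_{ay}$ gives $a(q_y\circ\xi)=0$. By faithfulness, $\xi$ factors through $X_\xi(y)$.

We now use Grothendieck's representability argument. Call a pair *minimal* if $\xi$ factors through no proper subobject of $X$. A minimal pair has $X=X_\xi$. It suffices to use $b=a$ in the definition of $X_\xi$, so $X(m_0)$ is then a quotient of $ax\otimes_\Bbbk\operatorname{Hom}(ay,m_0)$. Hence minimal pairs have bounded length.

Choose a minimal pair $(P,\eta)$ of maximal length. Given any pair $(X,\xi)$, let $P'\subseteq P\oplus X$ be the smallest subobject through which $(\eta,\xi)$ factors. The projection $P'\to P$ is epic by minimality, and invertible by maximality. This gives a morphism $P\to X$ carrying $\eta$ to $\xi$, which is unique by minimality. Writing $P=\langle x,y\rangle$, we obtain
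$$\operatorname{Hom}_T(\langle x,y\rangle,X)\cong\operatorname{Hom}_M(x,X(y)).$$
Therefore $\langle m_0,m_0\rangle$ is a projective generator, and $T$ is finite. Also $P=P_\eta$, so the maps $\gamma_g^x:bx\to\langle x,y\rangle(z)$ attached to $\eta$ are jointly epic.

**Step 4: $T$ is rigid.** For $X\in T$, let $\theta:\langle X(x),y\rangle\to X\langle x,y\rangle$ correspond to $X(\eta)$. Since $\theta$ is a module transformation,
$$\theta_z\circ\gamma_g^{X(x)}=X(\gamma_g^x)\circ\sigma^X_{b,x}.$$
Finitely many $\gamma^x_g$ give an epimorphism onto the projective object $\langle x,y\rangle(z)$. It splits, so $X$ preserves it. Hence $\theta_z$ is epic.

The matrix of $X$ commutes with that of $\Theta$; let $\kappa$ be its constant in (P1). For fixed $y,z$, the additive function $\varphi(x)=d(\langle x,y\rangle(z))$ satisfies $\varphi(X(x))\ge\kappa\varphi(x)$. By (P2) equality holds, so $\theta$ is invertible. Thus evaluation $\mathrm{ev}_y:T\to M$ has a left adjoint $\langle-,y\rangle$ that is a strong $T$-module functor.

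The category $M^{\mathrm{op}}$ is a simple $S^{\mathrm{op}}$-module with endomorphism category $T^{\mathrm{op}}$. Applying the result just proved to it, we find that $\mathrm{ev}_x$ also has a strong right adjoint. Therefore
$$(-)\langle x,y\rangle\cong\langle-,y\rangle\circ\mathrm{ev}_x$$
has a strong right adjoint, as both factors do. By (F1), $\langle x,y\rangle$ has a left adjoint in $T$. By (F3), so does every object. The same conclusion for $T^{\mathrm{op}}$ gives right adjoints. ∎

## 8. Proofs of Theorem D and Corollary E

If $\mathcal C$ is rigid, the counit $L^LL\to\mathbf 1$ is nonzero for every simple $L$. So the condition in Theorem D is necessary.

Assume the condition, and in this section let $a$ be the sum of the simple objects. Then $a(-)a$ has a strictly positive matrix on the Grothendieck ring. Take $v,d,\nu$ as in (P3).

**Lemma 6.** A left exact lax module functor $F:\mathcal C\to\mathcal C$ with monic structure maps is strong.

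*Proof.* Let $\varphi$ be the functional on the Grothendieck ring with $\varphi(L)=d(F(L))$ for simple $L$. Left exactness gives $d(F(Y))\le\varphi(Y)$ for all $Y$. Hence
$$\nu\varphi(L)=d(aF(L))\le d(F(aL))\le\varphi(aL),$$
and (P2) forces equality. For $L=\mathbf 1$ this gives $aF(\mathbf 1)\cong F(a)$ via $\sigma$, so $LF(\mathbf 1)\cong F(L)$ for all simple $L$.

It follows that $d(F(Y))\le\varphi(Y)=d(YF(\mathbf 1))$ for all $Y$. The monomorphism $\sigma_{Y,\mathbf 1}$ is therefore invertible. By associativity, so is every $\sigma_{Y,Z}$. ∎

*Proof of Theorem D.* Fix $x,y\in\mathcal C$. Define $D$, $\eta$, $\gamma_g^x$, $Q$ and $\theta$ as in Proposition 4, with $b,c,z$ now ranging over $\mathcal C$. Again $cQ(z)\subseteq Q(cz)$.

We replace $Q$ by a left exact functor. For a monomorphism $j:z\to z'$, put
$$Q_j=(jD(x))^{-1}(Q(z'))\subseteq zD(x).$$
If $z'$ is injective, then $j$ factors through every other monomorphism out of $z$. So $Q_j$ is the largest of these subobjects; call it $Q^+(z)$. It has the following properties.

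* $Q^+$ is a subfunctor of $(-)D(x)$, because morphisms extend to injective hulls.
* $Q\subseteq Q^+$, with equality on injectives.
* For $z\subseteq w$ we have $Q^+(z)=zD(x)\cap Q^+(w)$. Hence $Q^+$ is left exact.
* We have $cQ^+(z)=cQ_j\subseteq Q_{cj}\subseteq Q^+(cz)$, since $cj$ is monic.

By Lemma 6, $Q^+(z)=zY$ for the subobject $Y=Q^+(\mathbf 1)$ of $D(x)$. Taking $b=\mathbf 1$ and $g=\mathrm{id}_y$ shows that $\eta_x$ lands in $yY$. By adjunction, $Y=D(x)$.

Thus the $\gamma^x_g$ are jointly epic whenever $z$ is injective. By (2), $z\theta_{x,c}$ is epic for such $z$. Choosing $z\supseteq\mathbf 1$ gives
$$\operatorname{coker}\theta_{x,c}\subseteq z\operatorname{coker}\theta_{x,c}=0.$$
So $D$ is right exact and its structure maps $D(xc)\to D(x)c$ are epic.

The hypotheses on $\mathcal C$ are preserved by reversing arrows and the product. Lemma 6 therefore shows that $\theta$ is invertible. By (F1), $y$ has a left adjoint, and by symmetry a right adjoint. ∎

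*Proof of Corollary E.* (1) By Step 1 of §7, the functor $(-)Y$ preserves $S$ for every $Y\in A$. The assignment $Y\mapsto(-)Y$ is a product-reversing equivalence $A\to\operatorname{End}_S(S)$, whose inverse evaluates the right exact extension at $\mathbf 1$. Apply Theorem C.

(2) The object $x$ lies in the cell of $\mathbf 1$. Apply Theorem A(2) with $u=u'=\mathbf 1$.

(3) In an r-category, $\operatorname{Hom}((-)L,\mathbf 1)$ is represented by an object $L^*$, and $L\mapsto L^*$ is an anti-equivalence. In the semisimple case this is equivalent to weak rigidity [EP]. For simple $L$ we get a nonzero map $L^*L\to\mathbf 1$, so Theorem D applies. ∎

## 9. Sharpness

**Theorem B goes beyond fiax categories.** For any nonzero finite-dimensional algebra $\Lambda$, the projective bimodules form one cell, with split lax unit $\Lambda\otimes_\Bbbk\Lambda\to\Lambda$. The right adjoint of $\Lambda\otimes_\Bbbk\Lambda$ is $\Lambda^*\otimes_\Bbbk\Lambda$, which is projective only when $\Lambda$ is self-injective. So the adjoints in Theorem A(1) need not lie in $S$.

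**The one-cell hypothesis in Theorem A(1) is needed.** Vector spaces graded by the monoid $\{1,z\}$, with $z^2=z$, have a unit and two cells. The object $z$ has no adjoint.

**The lax unit is needed.** Vector spaces graded by a two-element semigroup with $st=s$ have one cell, but their abelianization has no unit.

**Finiteness is needed.** Categories of crystals are semisimple and weakly rigid, but not rigid [AHT].
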